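\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sq}{\mathbb S}
\newcommand{\vp}{\varepsilon}
\newcommand{\vmo}{\mathrm{VMO}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dist}{dist}

\title[Factorization without asymptotic curvature]
{Factorization in $\ell^\infty(X_k)$ without asymptotic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
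Let $Z$ be the $\ell^\infty$-sum of Banach spaces $X_k$ whose bases are strategically
reproducible and have the diagonal factorization property, with uniform constants. Lechner,
Motakis, M\"uller and Schlumprecht proved that the identity on $Z$ factors through every operator
with large diagonal, provided that the bases are uniformly asymptotically curved. We obtain the
factorization under a weaker hypothesis, which allows $\ell^1$-like behaviour. It holds, for
instance, if the $X_k$ are uniformly complemented in their biduals and their duals have the uniform
approximation property uniformly in $k$. In particular, $\ell^\infty(L^{p_k})$ has the
factorization property for every sequence $(p_k)$ in $[1,\infty)$, which answers a question of
those authors. We also show that for $p_k\to1$ the factorization cannot always be carried out one
summand at a time.
\end{abstract}

\maketitle
\tableofcontents

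\section{Introduction}

Let $X_k$, $k\in\N$, be real Banach spaces, each with a normalized basis $(e_{k,j})_j$ and
coordinate functionals $(e^*_{k,j})_j$. Put
\[
  Z=\ell^\infty(X_k:k\in\N)\qquad\text{and}\qquad Y=c_0(X_k:k\in\N).
\]
Operators are always bounded and linear. An operator $T\colon Z\to Z$ has \emph{large diagonal} if
$\inf_{k,j}|e^*_{k,j}(Te_{k,j})|>0$. We study the following problem of Lechner, Motakis, M\"uller
and Schlumprecht \cite{LMMS2}.

\begin{prob}\label{prob:1}
When does every operator $T$ on $Z$ with large diagonal admit operators $A,B$ on $Z$ such that
$BTA=I_Z$?
\end{prob}

In that case $Z$ is said to have the \emph{factorization property}. The difficulty is that an
operator on $Z$ is not determined by its matrix: it can be altered by any operator that vanishes
on $Y$.

Factorization on $\ell^\infty$-sums goes back to Lindenstrauss' work on $\ell^\infty$ \cite{Li}.
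The spaces $\ell^\infty(L^p)$ were shown to be primary by Wark \cite{Wa} and M\"uller \cite{Mu},
and Acuaviva \cite{Ac} recently found general principles that transfer the uniform primary
factorization property from $X$ to $\ell^\infty(X)$. When all summands are equal, one may discard
most of them. For distinct summands this is no longer possible, and two results are proved in
\cite{LMMS2} under the hypotheses (H) recalled in Section~\ref{sec:prelim}. First, the identity on
$\ell^\infty(X_k:k\in\Gamma)$ factors through $T$ for a suitable infinite set $\Gamma$
\cite[Theorem~3.6]{LMMS2}. Second, $I_Z$ itself factors through $T$ if the array is \emph{uniformly
asymptotically curved} \cite[Theorem~3.9]{LMMS2}, which means that
\begin{equation}\label{eq:curved}
  \lim_{n\to\infty}\sup_k\frac1n\Big\|\sum_{j=1}^n x_{k,j}\Big\|=0
\end{equation}
for every bounded array whose rows $(x_{k,j})_j$ are block sequences of $(e_{k,j})_j$. The later
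results of Lechner and Speckhofer \cite{LS} on $\ell^\infty$-sums of Haar system Hardy spaces
also assume \eqref{eq:curved}. Question~1 of \cite{LMMS2} asks whether \eqref{eq:curved} can be
omitted. Question~2 singles out $\ell^\infty(L^{p_k})$ with $p_k\to1$ or $p_k\to\infty$.

Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:curved} by a weaker condition. Roughly,
curvature is not needed for a summand whose quotient maps of a given finite rank factor through
infinitely many other summands. By compactness, this is automatic in the presence of the uniform
approximation property. We obtain the following consequences.
\begin{itemize}
\item Question~2 has a positive answer: $\ell^\infty(L^{p_k})$ has the factorization property for
  \emph{every} sequence $(p_k)$ in $[1,\infty)$ (Corollary~\ref{cor:Lp}). The same is true for
  arbitrary mixtures of the spaces $L^p$, $H^p$ and $\vmo$ (Corollary~\ref{cor:W}).
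\item Question~1 has a positive answer if the duals $X_k^*$ have the uniform approximation property
  and each $X_k$ is complemented in its bidual or has an unconditional basis $(e_{k,j})_j$, all
  with uniform constants (Theorem~\ref{thm:uap}).
\item Question~1 also has a positive answer if $X_k$ is uniformly isomorphic to $\ell^p(X_k)$ for
  some fixed $1<p<\infty$, or to $c_0(X_k)$ (Theorem~\ref{thm:main}(b)).
\end{itemize}
We do not settle Question~1 for arbitrary summands. Also, in contrast to the curved case, our bound
for $\|A\|\|B\|$ depends in general on $\|T\|$.

The game of \cite{LMMS1,LMMS2} reduces $T$ to $I_Z-S$, where $S$ vanishes on $Y$. Under
\eqref{eq:curved}, one removes $S$ by passing to a copy of $X_k$ inside each $X_k$. For
$\ell^\infty(L^{p_k})$ with $p_k\to1$ this is impossible in general (Proposition~\ref{prop:no}). We
therefore keep $S$ and use the identity
\[
  I_Z=(I_Z-S)(I_Z+S)+S^2 .
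\]
We show that $S^2$ factors through a sparse set of summands on which the reduced operator acts as
the identity, and we add this factorization to the first term.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strategically reproducible bases}

The notions in this subsection come from \cite{LMMS1}. The identity \emph{almost $M$-factors}
through $T$ if for each $\vp>0$ it equals $BTA$ for some $A,B$ with $\|A\|\|B\|\le M+\vp$. A
normalized basis $(e_j)$ of $X$ has the \emph{$K$-diagonal factorization property} if, for each
$\delta>0$, the identity almost $K(\delta)$-factors through every diagonal operator whose entries
have modulus at least $\delta$.

\begin{defin}\label{def:game}
Fix $C\ge1$ and $\eta>0$. Player~I starts by splitting $\N$ into two sets. In turn $n$,
\begin{itemize}
\item Player~I names $\eta_n>0$, a closed finite-codimensional subspace $W_n$ of $X$, and a
  weak$^*$-closed finite-codimensional subspace $G_n$ of $X^*$;
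\item Player~II names a finite subset $E_n$ of one of the two sets, and numbers
  $\lambda_i^{(n)},\mu_i^{(n)}\ge0$ with $|\sum_{i\in E_n}\lambda_i^{(n)}\mu_i^{(n)}-1|<\eta$;
\item Player~I names signs $\vp_i^{(n)}$, $i\in E_n$.
\end{itemize}
Put $x_n=\sum_{i\in E_n}\vp_i^{(n)}\lambda_i^{(n)}e_i$ and
$x_n^*=\sum_{i\in E_n}\vp_i^{(n)}\mu_i^{(n)}e_i^*$. Player~II wins if $\dist(x_n,W_n)<\eta_n$ and
$\dist(x_n^*,G_n)<\eta_n$ for all $n$, and the maps $e_n\mapsto x_n$, $e_n^*\mapsto x_n^*$ and
their inverses have norm at most $\sqrt{C+\eta}$ on the linear spans. The basis is
\emph{$C$-strategically reproducible} if Player~II has a winning strategy for every $\eta>0$.
\end{defin}

The standing hypotheses of \cite{LMMS2} are the following.
\begin{enumerate}
\item[(H)] There are $\lambda,C\ge1$ and a function $K$ such that every basis $(e_{k,j})_j$ has
  basis constant at most $\lambda$, has the $K$-diagonal factorization property, and is
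  $C$-strategically reproducible.
\end{enumerate}

\subsection{Dyadic Hardy spaces}

Let $h_I$ be the $L^\infty$-normalized Haar function on a dyadic interval $I\subset[0,1)$, and put
$h_R(x,y)=h_I(x)h_J(y)$ for $R=I\times J$. For $1\le p,q<\infty$, the space $H^p(H^q)$ is the
completion of the finite sums $f=\sum a_Rh_R$ in the norm $\|\Sq f\|_{L^p(L^q)}$, where
$\Sq f=(\sum a_R^21_R)^{1/2}$ and $x$ is the outer variable. Omitting $y$ gives $H^p$. In both
cases the Haar system is a $1$-unconditional basis. For $\vmo$ and $\vmo(H^r)$ see
\cite[Section~2.2]{LMMS2}.

The next proposition is used only in Corollary~\ref{cor:W}. It is a change of density in the spirit
of Maurey \cite{Mau}, with the density replaced by a Haar multiplier.

\begin{prop}\label{prop:density}
For each $\bar q\ge2$ there is a constant $\Lambda(\bar q)$ such that for every $d\in\N$ there is
$\vp>0$ with the following property. Let $1\le\tilde p\le p\le\bar q$ and
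$1\le\tilde q\le q\le\bar q$ satisfy $1/\tilde p-1/p\le\vp$ and $1/\tilde q-1/q\le\vp$. Put
$X=H^p(H^q)$ and $\widetilde X=H^{\tilde p}(H^{\tilde q})$, or $X=H^p$ and
$\widetilde X=H^{\tilde p}$. If $G\subset X^*$ is a space of finitely supported functionals with
$\dim G\le d$, then there are operators $\rho\colon X\to\widetilde X$ and
$\sigma\colon G\to\widetilde X^*$ such that $\|\rho\|\|\sigma\|\le\Lambda(\bar q)$ and
$\rho^*\sigma g=g$ for all $g\in G$.
\end{prop}

\begin{proof}
We treat two parameters; for one parameter, delete the variable $y$. Let $\mathcal R$ be a finite
set of rectangles that supports $G$. We work with step functions on a fixed dyadic grid for which
all $R\in\mathcal R$ are measurable. Write $\langle u\rangle_R$ for the average of $u$ over $R$,
and for $u\ge0$ let $\gamma_R(u)=\exp\langle\log u\rangle_R$. This geometric mean is
multiplicative, concave and positively homogeneous, and
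$\gamma_R(u)\le\langle u^{1/2}\rangle_R^2$.

The linear map $(u_R)\mapsto(\langle u_R\rangle_R1_R)$ is dominated by the composition of the
maximal operators in $x$ and in $y$. These are bounded on $L^\alpha(L^\beta(\ell^4))$ for
$1<\alpha,\beta<\infty$, by the Fefferman--Stein inequality \cite{FS} and its mixed-norm version
\cite{Ba}. By interpolation, the norm of the linear map is bounded uniformly for
$2\le\alpha,\beta\le2\bar q$. Taking $u_R=v_R^{1/2}$, we find $b=b(\bar q)$ such that
\begin{equation}\label{eq:geo}
  \Big\|\sum_{R\in\mathcal R}\gamma_R(v_R)h_R\Big\|_{H^p(H^q)}
  \le b\,\Big\|\Big(\sum_{R\in\mathcal R}v_R^2\Big)^{1/2}\Big\|_{L^p(L^q)},\qquad v_R\ge0,
\end{equation}
and likewise for $\tilde p,\tilde q$.

Let $g_1,\dots,g_n$, with $n\le5^d$, be a $\frac12$-net in the unit sphere of $G$. The functional
$(v_R)\mapsto\sum_R|g_i(h_R)|\gamma_R(v_R)$ is superlinear on the positive cone. By
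unconditionality it is dominated by the right side of \eqref{eq:geo}. The sandwich form of the
Hahn--Banach theorem, followed by the Cauchy--Schwarz inequality, gives $\zeta_i\ge0$ with
$\|\zeta_i\|_{L^{p'}(L^{q'})}\le b$ and
\begin{equation}\label{eq:sandwich}
  \sum_{R\in\mathcal R}|g_i(h_R)|\gamma_R(v_R)
  \le\iint\zeta_i\Big(\sum_{R\in\mathcal R}v_R^2\Big)^{1/2},\qquad v_R\ge0.
\end{equation}
Here primes denote conjugate exponents. Put $1/r=1/\tilde p-1/p$ and $1/s=1/\tilde q-1/q$. Since
$1/p'=1/r+1/\tilde p'$ and $1/q'=1/s+1/\tilde q'$, we can write $\zeta_i=w_i\xi_i$ with
nonnegative factors satisfying $\|w_i\|_{L^r(L^s)}\le1$ and
$\|\xi_i\|_{L^{\tilde p'}(L^{\tilde q'})}\le b$. Let $w=\max(1,w_1,\dots,w_n)$. As
$r,s\ge1/\vp$ and $w^{1/\vp}\le1+\sum_iw_i^{1/\vp}$, we have
$\|w\|_{L^r(L^s)}\le(5^d+1)^\vp\le2$ for a suitable $\vp=\vp(d)$.

For $f=\sum a_Rh_R$ define
\[
  \rho f=\sum_{R\in\mathcal R}\gamma_R(w)a_Rh_R,\qquad
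  (\sigma g)(f)=\sum_{R\in\mathcal R}\frac{a_R\,g(h_R)}{\gamma_R(w)}.
\]
Then $\rho^*\sigma g=g$. Inequality \eqref{eq:geo} for $\tilde p,\tilde q$ and $v_R=|a_R|w1_R$,
together with H\"older's inequality, gives $\|\rho\|\le2b$. Inequality \eqref{eq:sandwich} with
$v_R=|a_R|1_R/w$ gives $|(\sigma g_i)(f)|\le\iint\xi_i\,\Sq f\le b\|f\|_{\widetilde X}$. Hence
$\|\sigma\|\le2b$.
\end{proof}

\section{Recurrence and statement of the main results}

For $N\subset\N$ let $P_N$ be the coordinate projection of $Z$ onto $Z_N=\ell^\infty(X_k:k\in N)$,
and write $P_k=P_{\{k\}}$. We regard $X_k$ as a subspace of $Z$ and $X_k^*$ as a subspace of $Z^*$.
Let $Q_{k,n}$ be the basis projection of $X_k$ onto $\spa\{e_{k,j}:j\le n\}$. For
$m=(m_k)\in\N^\N$ put $Q_mz=(Q_{k,m_k}z_k)_k$. Let $\Phi_k=\spa\{e_{k,j}^*:j\in\N\}$, with no
closure taken.

An operator or functional on $Z$ is \emph{singular} if it vanishes on $Y$. An operator on $Z$ is
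\emph{coordinatewise} if it has the form $(z_k)\mapsto(A_kz_k)$.

\begin{defin}\label{def:rec}
Let $\Lambda\ge1$ and $d\in\N$.
\begin{enumerate}[(i)]
\item An index $k$ is \emph{$(\Lambda,d)$-recurrent} if for each subspace $G\subset\Phi_k$ with
  $\dim G\le d$ there are infinitely many $l$ admitting operators $\rho\colon X_k\to X_l$ and
  $\sigma\colon G\to X_l^*$ such that
  \begin{equation}\label{eq:rec}
    \|\rho\|\le\Lambda,\qquad\|\sigma\|\le1,\qquad\rho^*\sigma g=g\quad(g\in G).
  \end{equation}
\item An index $k$ is \emph{$\Lambda$-regular} if $(e_{k,j})_j$ is $\Lambda$-unconditional or $X_k$
  is $\Lambda$-complemented in $X_k^{**}$.
\item The \emph{exceptional set} $L_d(\Lambda)$ consists of all $k$ that fail to be
  $(\Lambda,d)$-recurrent or fail to be $\Lambda$-regular.
\end{enumerate}
\end{defin}

Condition \eqref{eq:rec} says that the quotient map $X_k\to X_k/G_\perp$ factors through $X_l$ with
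constant $\Lambda$. We will ask that the exceptional sets be small in the following sense.

\begin{defin}\label{def:negl}
Let $N\subset\N$.
\begin{enumerate}[(i)]
\item $N$ is \emph{curved} if the array $(e_{k,j})_{k\in N,\,j\in\N}$ is uniformly asymptotically
  curved.
\item $N$ is \emph{$\Lambda$-stable} if there are $1<p<\infty$ and operators $J_{k,i},R_{k,i}$ on
  $X_k$, for $k\in N$ and $i\in\N$, such that for all finite sequences $(x_i)$ in $X_k$
  \[
    R_{k,i}J_{k,i}=I_{X_k},\qquad\|R_{k,i}\|\le\Lambda,\qquad
    \Big\|\sum_iJ_{k,i}x_i\Big\|\le\Big(\sum_i\|x_i\|^p\Big)^{1/p}.
  \]
\item $N$ is \emph{$\Lambda$-negligible} if it is contained in the union of a finite set, a curved
  set and a $\Lambda$-stable set, any of which may be empty.
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
Assume \textup{(H)}, and suppose that for some $\Lambda\ge1$ the set $L_d(\Lambda)$ is
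$\Lambda$-negligible for every $d\in\N$. Let $T$ be an operator on $Z$ with
$\delta=\inf_{k,j}|e_{k,j}^*(Te_{k,j})|>0$, and put $M=\lambda CK(\delta)$.
\begin{enumerate}[(a)]
\item There are operators $A,B$ on $Z$ with $BTA=I_Z$ and
  \[
    \|A\|\|B\|\le c\,M\,(1+M\|T\|)^2,
  \]
  where $c$ depends only on $\lambda$ and $\Lambda$.
\item If $\N$ itself is $\Lambda$-negligible, then $I_Z$ almost $\Lambda M$-factors through $T$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\N$ is curved, then the hypothesis holds with $\Lambda=1$, and (b) recovers
\cite[Theorem~3.9]{LMMS2}. In (a), the finite set, the rate of convergence in \eqref{eq:curved} and
the exponent $p$ in Definition~\ref{def:negl} may all depend on $d$.
\end{remark}

Let $r\colon\N\to\N$. Following Pe{\l}czy\'nski and Rosenthal \cite{PR}, a Banach space has the
\emph{$(\Lambda,r)$-uniform approximation property} if each subspace of dimension at most $d$ is
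fixed pointwise by an operator of norm at most $\Lambda$ and rank at most $r(d)$. By a theorem of
Heinrich the uniform approximation property is self-dual; see \cite{Mas}. We use it on the dual
side.

\begin{thm}\label{thm:uap}
Assume \textup{(H)}. Suppose that there are $\Lambda$ and $r$ such that every $k$ is
$\Lambda$-regular and every $X_k^*$ has the $(\Lambda,r)$-uniform approximation property. Then $Z$
has the factorization property, with the estimate of Theorem~\textup{\ref{thm:main}(a)}.
\end{thm}

\section{Factorization through singular perturbations of the identity}

We assume (H) throughout this section. Its goals are Proposition~\ref{prop:reduce}, which reduces
$T$ to $I_Z-S$ with $S$ singular, and Proposition~\ref{prop:square}, which factors $S^2$.

We begin with three ways of annihilating singular functionals. They apply equally to singular
operators $S\colon Z\to Z$, since such an operator is determined by the countably many singular
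functionals $e_{k,j}^*S$. The first is a variant of \cite[Lemma~4.1]{LMMS2}, proved by Whitley's
argument \cite{Wh}.

\begin{lem}\label{lem:null}
Let $(\Omega_n)$ be infinite subsets of $\N$. Given countably many singular functionals, there are
distinct $l_n\in\Omega_n$ such that all these functionals vanish on $Z_\Gamma$, where
$\Gamma=\{l_n:n\in\N\}$.
\end{lem}

\begin{proof}
Choose pairwise distinct integers $l(n,s)\in\Omega_n$ for $n\in\N$ and $s\in\{0,1\}^n$. For
$\beta\in\{0,1\}^\N$ put $\Gamma_\beta=\{l(n,\beta|_n):n\in\N\}$. Any two of these sets have finite
intersection. Thus $\sum_\beta\|\phi P_{\Gamma_\beta}\|\le\|\phi\|$ for singular $\phi$, and all
but countably many $\beta$ have the required property.
\end{proof}

\begin{lem}\label{lem:curved}
Let $(\phi_n)$ be singular functionals and $(N_d)$ curved sets. There is $m\in\N^\N$ such that
$\phi_n(z)=0$ for all $n$, whenever $z$ belongs to some $Z_{N_d}$ and $Q_mz=0$.
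\end{lem}

\begin{proof}
By \cite[Lemma~4.2]{LMMS2}, applied in $Z_{N_d}$, for all $n,d,s$ there is $m^{n,d,s}\in\N^\N$ such
that $\phi_n$ has norm at most $1/s$ on $Z_{N_d}\cap\ker Q_{m^{n,d,s}}$. Choose $m$ that dominates
each of these countably many sequences from some coordinate on. It works because $\phi_n(z)$ is
unchanged when finitely many coordinates of $z$ are deleted.
\end{proof}

The third lemma uses self-similarity. For related uses of self-similarity in homogeneous sums,
see \cite{Ac}.

\begin{lem}\label{lem:stable}
Let $S\colon Z\to Z$ be singular and let $(N_d)$ be $\Lambda$-stable sets. There are coordinatewise
operators $J,R$ with $RJ=I_Z$, $\|J\|\le1$, $\|R\|\le\Lambda$, and $SJP_{N_d}=0$ for all $d$.
\end{lem}

\begin{proof}
We may assume that the sets $N_d$ are disjoint. Fix $d$, and take $p$, $J_{k,i}$, $R_{k,i}$ from
Definition~\ref{def:negl}. For $t>0$ define $J^t\colon Z\to Z_{N_d}$ by
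$J^tz=(J_{k,\lceil tk\rceil}z_k)_{k\in N_d}$. If $t_1,\dots,t_n$ are distinct, then so are
$\lceil t_1k\rceil,\dots,\lceil t_nk\rceil$ for large $k$. Hence, for singular $\phi$,
\[
  \sum_{i=1}^n\|\phi J^{t_i}\|\le n^{1/p}\|\phi\|.
\]
Since $p>1$, only countably many $t$ have $\phi J^t\ne0$. So $SJ^t=0$ for some $t=t(d)$. On the
coordinates $k\in N_d$ let $J$ and $R$ act as $J_{k,\lceil t(d)k\rceil}$ and
$R_{k,\lceil t(d)k\rceil}$. On coordinates outside $\bigcup_dN_d$ let both act as the identity.
\end{proof}

The game argument in the next proof is that of \cite[Section~5]{LMMS2}. We repeat it because we
need the exact form of the remainder.

\begin{prop}\label{prop:reduce}
Let $T$ be an operator on $Z$ with $|e_{k,j}^*(Te_{k,j})|\ge\delta>0$ for all $k,j$. Let $(N_d)$ be
curved sets and let $\vp>0$. There are a coordinatewise operator $A$ and an operator $B$, with
$\|A\|\le1$ and $\|B\|\le\lambda CK(\delta)+\vp$, such that $S=I_Z-BTA$ is singular and
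$SP_{N_d}=0$ for all $d$.
\end{prop}

\begin{proof}
Enumerate the array as $e_n=e_{\kappa(n),\iota(n)}$, preserving the order within each row. Every
$\psi\in Z^*$ satisfies $\sum_k\|\psi P_k\|\le\|\psi\|$. It therefore splits uniquely into an
element of $\ell^1(X_k^*:k\in\N)$ and a singular functional $\psi^s=\psi-\sum_k\psi P_k$. This
splitting commutes with composition with coordinatewise operators. Put $\phi_n=(T^*e_n^*)^s$, take
$m$ from Lemma~\ref{lem:curved}, and fix a small $\eta>0$.

\smallskip\noindent\textsc{The games.}
We play one game in each $X_k$, with Player~II following a winning strategy. Round $n$ is turn
$\iota(n)$ of the game in $X_{\kappa(n)}$, and its outcome is denoted by $x_n,x_n^*$, or by
$x_{k,j},x_{k,j}^*$. In the game in $X_k$, Player~I splits the indices $j$ according to the sign of
$e_{k,j}^*(Te_{k,j})$. In round $n$, with $k=\kappa(n)$, he plays
\begin{align*}
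  W_n&=\{x\in X_k: Q_{k,m_k}x=0,\ x_i^*(Tx)=0\text{ for }i<n\},\\
  G_n&=\{x^*\in X_k^*: x^*(e_{k,j})=0\text{ for }j\le n,\ x^*(Tx_i)=0\text{ for }i<n\},
\end{align*}
and a number $\eta_n>0$ with $\eta_n\big(1+\sum_{i<n}(\|T^*x_i^*\|+\|Tx_i\|)\big)\le2^{-n}\eta$.
After Player~II has answered, the average of $x_n^*(Tx_n)$ over all choices of signs is
$\sum_{i\in E_n}\lambda_i^{(n)}\mu_i^{(n)}e_{k,i}^*(Te_{k,i})$. The diagonal entries in this sum
have a common sign. So Player~I can choose signs for which $d_n=x_n^*(Tx_n)$ satisfies
$|d_n|\ge(1-\eta)\delta$. Since Player~II wins every game,
\begin{equation}\label{eq:offdiag}
  \sum_{i,n:\,i\ne n}|x_i^*(Tx_n)|\le\eta .
\end{equation}

\smallskip\noindent\textsc{The operators.}
Define coordinatewise operators $A^0,B^0$ by
\[
  A_k^0e_{k,j}=x_{k,j},\qquad B_k^0x=\sum_jx_{k,j}^*(x)e_{k,j}.
\]
Clearly $\|A^0\|\le\sqrt{C+\eta}$. For $f\in X_k^*$ we have
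$\|\sum_{j\le n}f(e_{k,j})x_{k,j}^*\|\le\lambda\sqrt{C+\eta}\,\|f\|$, so the partial sums defining
$B_k^0$ have norm at most $\lambda\sqrt{C+\eta}$. They converge on each basis vector, by the choice
of $G_n$ and the summability of $(\eta_n)$. Thus $B^0$ is well defined and
$\|B^0\|\le\lambda\sqrt{C+\eta}$.

By \eqref{eq:offdiag}, the formula $Ez=\sum_{i\ne n}x_i^*(Tx_n)e_n^*(z)e_i$ defines an operator on
$Z$ with $\|E\|\le2\lambda\eta$. Comparing coordinates gives $(B^0TA^0-E)e_n=d_ne_n$. Hence
$B^0TA^0-E$ restricts to uniformly bounded diagonal operators $D_k$ on $X_k$. Let $D$ be the
coordinatewise operator that they define. Then
\[
  S_0=D+E-B^0TA^0
\]
is singular.

\smallskip\noindent\textsc{The curved sets.}
The functionals $e_i^*D$ and $e_i^*E$ lie in $\ell^1(X_k^*:k\in\N)$. Taking singular parts, we get
$e_i^*S_0=-(T^*x_i^*)^sA^0$, which is a finite linear combination of the functionals $\phi_nA^0$.
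By the choice of $W_n$,
\[
  \|Q_{k,m_k}A_k^0\|\le2\lambda^2\sum_{n:\,\kappa(n)=k}\eta_n\longrightarrow0
  \qquad(k\to\infty).
\]
So $Q_mA^0$ maps into $Y$, and for $z\in Z_{N_d}$ we obtain
$\phi_n(A^0z)=\phi_n((I_Z-Q_m)A^0z)=0$. Therefore $S_0P_{N_d}=0$.

\smallskip\noindent\textsc{Conclusion.}
Apply the diagonal factorization property to each $D_k/(1-\eta)$. This gives coordinatewise
$\hat A,\hat B$ with $\hat BD\hat A=I_Z$, $\|\hat A\|\le1$ and
$\|\hat B\|\le(K(\delta)+\eta)/(1-\eta)$. For small $\eta$ the operator $I_Z+\hat BE\hat A$ has an
inverse $\Theta$ of norm close to $1$, and
\[
  (\Theta\hat BB^0)\,T\,(A^0\hat A)=I_Z-\Theta\hat BS_0\hat A .
\]
The last term vanishes on $Y$ and on each $Z_{N_d}$, because $\hat A$ is coordinatewise. It remains
to take $\eta$ small enough and to rescale the two outer factors.
\end{proof}

We will need to take coordinatewise limits of bounded nets in $Z$. Such limits lie in the space
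$\widetilde Z$ of scalar arrays $a=(a_{k,j})$ for which
\[
  \|a\|_\sim=\sup_{k,n}\Big\|\sum_{j\le n}a_{k,j}e_{k,j}\Big\|<\infty.
\]
We regard $Z$ as a subspace of $\widetilde Z$. Each $Q_m$ defines a contraction from
$\widetilde Z$ to $Z$. Regularity is used only in the next lemma, which brings these limits back
to $Z$.

\begin{lem}\label{lem:extend}
Let $S\colon Z\to Z$ be singular. Suppose that $SP_L=0$ and that every $k\notin L$ is
$\Lambda$-regular. Then $S$ has an extension $\widetilde S\colon\widetilde Z\to Z$ with
$\|\widetilde S\|\le2\Lambda\|S\|$.
\end{lem}

\begin{proof}
Split $\N\setminus L$ into a set $N'$ on which there are projections $\pi_k\colon X_k^{**}\to X_k$
of norm at most $\Lambda$, and a set $N''$ on which the bases are $\Lambda$-unconditional. Since
$S=SP_{N'}+SP_{N''}$, it suffices to extend the two terms separately.

Fix a free ultrafilter $\mathcal U$ on $\N$, and define $\pi\colon\widetilde Z\to Z_{N'}$ by
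\[
  (\pi a)_k=\pi_k\Big(w^*\text{-}\lim_{n\to\mathcal U}\sum_{j\le n}a_{k,j}e_{k,j}\Big),
  \qquad k\in N'.
\]
Then $S\pi$ extends $SP_{N'}$ and has norm at most $\Lambda\|S\|$.

For the second term, order $\N^\N$ coordinatewise and fix $a\in\widetilde Z$. We claim that the net
$(SP_{N''}Q_ma)_m$ is eventually constant. Let $\phi$ be one of the functionals
$e_{k,j}^*SP_{N''}$. For $m^0\le m^1\le\dots\le m^n$, unconditionality gives
\[
  \sum_{i=1}^n|\phi(Q_{m^i}a-Q_{m^{i-1}}a)|\le\Lambda\|\phi\|\|a\|_\sim.
\]
Hence the net $(\phi(Q_ma))_m$ is Cauchy. For $s\in\N$ choose $m^{\phi,s}$ such that $\phi(Q_ma)$
is within $1/s$ of its limit whenever $m\ge m^{\phi,s}$. As $\phi$ is singular, this remains true
if $m$ dominates $m^{\phi,s}$ only from some coordinate on. There is a single sequence $m^a$ that
dominates all the countably many $m^{\phi,s}$ in this sense. The net is constant for $m\ge m^a$,
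which proves the claim.

The eventual value belongs to $Z$, depends linearly on $a$, and has norm at most
$\|S\|\|a\|_\sim$. For $a\in Z$ it equals $SP_{N''}a$, since then $Q_ma\to a$ in norm.
\end{proof}

The next proposition is the main step. Recovering an operator from an $\ell^\infty$-sum of
finite-dimensional approximations by an ultrafilter limit is an idea of Johnson \cite{Jo}, which is
also used in \cite[Proposition~7.2]{LMMS2}. Here the approximating net is uncountable, but it can
be chosen with only countably many values. Each value can then be given summands of its own.

\begin{prop}\label{prop:square}
Let $S,S',S''$ be singular operators on $Z$, and suppose that $SP_{L_d(\Lambda)}=0$ for all $d$.
There are a set $\Gamma\subset\N$ and operators $V\colon Z\to Z_\Gamma$, $U\colon Z_\Gamma\to Z$
such that
\[
  S'P_\Gamma=S''P_\Gamma=0,\qquad UV=S^2,\qquad\|U\|\|V\|\le4\lambda^3\Lambda^2\|S\|^2 .
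\]
\end{prop}

\begin{proof}
Let $F_n=\spa\{e_{k,j}:k,j\le n\}$, and let $\Pi_n\colon Z\to F_n$ be the coordinate projection.
Then $\dim F_n=n^2$ and $\|\Pi_n\|\le\lambda$.

\smallskip\noindent\textsc{Step 1: approximation.}
Fix $n$ and put $N=\N\setminus L_{n^2}(\Lambda)$, so that $S=SP_N$. Call $v\colon Z\to F_n$
\emph{admissible} if $\|v\|\le2\lambda^2\|S\|$ and
\[
  v=\sum_{k\in\Delta(v)}v_kP_k,
\]
where $\Delta(v)\subset N$ is finite and the operators $v_k\colon X_k\to F_n$ satisfy
$v_k^*(F_n^*)\subset\Phi_k$. The admissible operators form a norm separable set. Fix a countable
dense subset $\mathcal V_n$ of it. We claim that on any finite set $\mathcal Z\subset Z$ the
operator $\Pi_nS$ can be approximated arbitrarily well by members of $\mathcal V_n$.

Choose $m$ such that $\|z-Q_mz\|$ is as small as we wish for $z\in\mathcal Z$. The space $Q_mZ_N$
is an $\ell^\infty$-sum of finite-dimensional spaces. It is thus the dual of
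$\Xi=\ell^1((Q_{k,m_k}X_k)^*:k\in N)$. Let $u$ be the restriction of $\Pi_nS$ to $Q_mZ_N$, so that
$u^*\colon F_n^*\to\Xi^{**}$. The principle of local reflexivity gives an operator
$\theta\colon F_n^*\to\Xi$ with $\|\theta\|\le2\|u\|$ and
\[
  \langle\theta f,Q_mP_Nz\rangle=f(uQ_mP_Nz),\qquad f\in F_n^*,\ z\in\mathcal Z .
\]
For a finite set $\Delta\subset N$, the operator $v=\theta^*Q_mP_\Delta$ is admissible. As $\Delta$
increases to $N$, the vector $vz$ tends to $uQ_mP_Nz=\Pi_nSQ_mz$ for each $z\in\mathcal Z$, because
$\theta$ maps into an $\ell^1$-sum. This proves the claim.

\smallskip\noindent\textsc{Step 2: moving the approximations to $\Gamma$.}
Consider the countably many triples $t=(n,v,k)$ with $v\in\mathcal V_n$ and $k\in\Delta(v)$. The
index $k$ is $(\Lambda,n^2)$-recurrent, and $v_k^*(F_n^*)\subset\Phi_k$ has dimension at most
$n^2$. So the set $\Omega_t$ of all $l$ for which \eqref{eq:rec} can be satisfied with
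$G=v_k^*(F_n^*)$ is infinite. By Lemma~\ref{lem:null} there are distinct $l_t\in\Omega_t$ such that
$S'$ and $S''$ vanish on $Z_\Gamma$, where $\Gamma$ is the set of all $l_t$.

Let $\rho_t,\sigma_t$ be the corresponding operators from \eqref{eq:rec}. Define
$w_t\colon X_{l_t}\to F_n$ by $w_t^*=\sigma_tv_k^*$; then $w_t\rho_t=v_k$. Define
$V\colon Z\to Z_\Gamma$ and $U_{n,v}\colon Z_\Gamma\to F_n$ by
\[
  (Vz)_{l_{(n,v,k)}}=\rho_{(n,v,k)}z_k,\qquad
  U_{n,v}=\sum_{k\in\Delta(v)}w_{(n,v,k)}P_{l_{(n,v,k)}} .
\]
Then $\|V\|\le\Lambda$ and $U_{n,v}V=v$. For $f\in F_n^*$ we have
\[
  \|U_{n,v}^*f\|=\sum_{k\in\Delta(v)}\|\sigma_{(n,v,k)}v_k^*f\|
  \le\sum_{k\in\Delta(v)}\|v_k^*f\|=\|v^*f\|,
\]
and so $\|U_{n,v}\|\le2\lambda^2\|S\|$.

\smallskip\noindent\textsc{Step 3: passing to the limit.}
The pairs $(n,\mathcal Z)$, with $n\in\N$ and $\mathcal Z\subset Z$ finite, form a directed set.
For each pair choose $v\in\mathcal V_n$ with $\|vz-\Pi_nSz\|<1/n$ for all $z\in\mathcal Z$. Fix an
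ultrafilter that refines the order filter. For $y\in Z_\Gamma$ let $U_0y$ be the array with entries
$\lim e_{k,j}^*(U_{n,v}y)$, the limits being taken along this ultrafilter. Then
$U_0\colon Z_\Gamma\to\widetilde Z$ is linear, $\|U_0\|\le2\lambda^3\|S\|$, and $U_0Vz=Sz$ for all
$z\in Z$.

Finally, let $\widetilde S$ be the extension given by Lemma~\ref{lem:extend} with
$L=L_1(\Lambda)$, and put $U=\widetilde SU_0$. Then $UVz=\widetilde SSz=S^2z$, and the norm
estimate follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:uap}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (b). Cover $\N$ by a finite set, a curved set $N$ and a $\Lambda$-stable set $N'$.
Proposition~\ref{prop:reduce} gives $BTA=I_Z-S$, with $S$ singular and $SP_N=0$.
Lemma~\ref{lem:stable} gives $J,R$ with $SJP_{N'}=0$. Since $J$ is coordinatewise, $SJ$ also
vanishes on $Y$ and on $Z_N$. Thus $SJ=0$ and $(RB)T(AJ)=I_Z$, with
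$\|AJ\|\|RB\|\le\Lambda(M+\vp)$.

For (a), cover each $L_d(\Lambda)$ by a finite set, a curved set $N_d$ and a $\Lambda$-stable set
$N_d'$.

\smallskip\noindent\textsc{Step 1: two copies of $Z$.}
The space $Z\oplus_\infty Z$ is an $\ell^\infty$-sum indexed by $\N\times\{1,2\}$, and it satisfies
(H) with the same constants. The operator $(x,y)\mapsto(T(x+y),T(x+y))$ on this space has diagonal
entries of modulus at least $\delta$. Apply Proposition~\ref{prop:reduce} to it, with the curved
sets $N_d\times\{1\}$ and $\vp=M$, and write the result as a $2\times2$ matrix. We obtain operators
$A_1,A_2,B_1,B_2$ on $Z$ with $\|A_j\|\le1$, $\|B_i\|\le2M$ and
\begin{equation}\label{eq:matrix}
  \begin{pmatrix}B_1TA_1&B_1TA_2\\B_2TA_1&B_2TA_2\end{pmatrix}
  =\begin{pmatrix}I_Z-S&-S_{12}\\-S_{21}&I_Z-S_{22}\end{pmatrix}.
\end{equation}
Here $S,S_{12},S_{21},S_{22}$ are singular, and $SP_{N_d}=0$ for all $d$.

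Take $J,R$ from Lemma~\ref{lem:stable}, applied to $S$ and $(N_d')$. Replace $A_1$ by $A_1J$ and
$B_1$ by $RB_1$. Then \eqref{eq:matrix} holds with the singular operators $RSJ$, $RS_{12}$,
$S_{21}J$, $S_{22}$, for which we keep the old names. We now have $\|B_i\|\le2\Lambda M$ and
\[
  SP_{L_d(\Lambda)}=0\qquad\text{for all }d .
\]
By \eqref{eq:matrix}, all four singular operators have norm at most $\tau=1+2\Lambda M\|T\|$.

\smallskip\noindent\textsc{Step 2: adding the square.}
Proposition~\ref{prop:square} provides $\Gamma$, $V\colon Z\to Z_\Gamma$ and
$U\colon Z_\Gamma\to Z$ with $S_{12}P_\Gamma=S_{22}P_\Gamma=0$ and $UV=S^2$. After rescaling,
$\|U\|\le1$ and $\|V\|\le4\lambda^3\Lambda^2\tau^2$. Put
\begin{align*}
  V'&=V+P_\Gamma S_{21}(I_Z+S),\\
  A&=A_1(I_Z+S)+A_2V',\\
  B&=B_1+UP_\Gamma B_2 .
\end{align*}
Since $V'$ maps into $Z_\Gamma$, we have $S_{12}V'=S_{22}V'=0$. Hence \eqref{eq:matrix} gives
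\begin{align*}
  B_1TA&=(I_Z-S)(I_Z+S)=I_Z-S^2,\\
  P_\Gamma B_2TA&=-P_\Gamma S_{21}(I_Z+S)+V'=V .
\end{align*}
Therefore $BTA=I_Z-S^2+UV=I_Z$. Moreover $\|B\|\le4\Lambda M$ and
$\|A\|\le(1+\tau)^2+4\lambda^3\Lambda^2\tau^2$, which yields the stated bound.
\end{proof}

Theorem~\ref{thm:uap} rests on the following compactness argument.

\begin{lem}\label{lem:uap}
Let $N\subset\N$, and suppose that $X_k^*$ has the $(\Lambda,r)$-uniform approximation property for
every $k\in N$. Then, for each $d$, all but finitely many $k\in N$ are
$(2\lambda\Lambda,d)$-recurrent.
\end{lem}

\begin{proof}
Suppose that recurrence fails for all $k$ in an infinite set $N'\subset N$, as witnessed by
subspaces $G_k\subset\Phi_k$. Choose operators $R_k$ on $X_k^*$ that fix $G_k$ pointwise and have
norm at most $\Lambda$ and rank at most $r(d)$. Put $E_k=R_kX_k^*\supset G_k$.

We may assume that $\dim G_k=g$ and $\dim E_k=h$ do not depend on $k\in N'$. By John's theorem and
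a rotation, we can identify the pair $(E_k,G_k)$ with $(\R^h,\R^g)$ so that the norm of $E_k$ lies
between the Euclidean norm and $\sqrt h$ times the Euclidean norm. These norms form a compact set.
After shrinking $N'$ to an infinite subset, any $k,l\in N'$ therefore admit an isomorphism
$\theta\colon E_l\to E_k$ with $\theta G_l=G_k$, $\|\theta\|\le2$ and $\|\theta^{-1}\|\le1$.

Fix $k\in N'$. For any $l\in N'$ choose $n$ such that $Q_{l,n}^*$ fixes $G_l$ pointwise, and define
\[
  \rho x=\sum_{j\le n}(\theta R_le_{l,j}^*)(x)\,e_{l,j}\quad(x\in X_k),\qquad
  \sigma=\theta^{-1}|_{G_k}.
\]
Then $\rho^*=\theta R_lQ_{l,n}^*$. Thus $\|\rho\|\le2\lambda\Lambda$, $\|\sigma\|\le1$, and
$\rho^*\sigma$ is the identity on $G_k$. Since there are infinitely many such $l$, this contradicts
the choice of $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uap}]
By Lemma~\ref{lem:uap}, every set $L_d(2\lambda\Lambda)$ is finite. Apply
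Theorem~\ref{thm:main}(a).
\end{proof}

\section{Heterogeneous sums of Lebesgue and Hardy spaces}

All spaces in this section carry their normalized Haar basis, in one or two parameters, ordered as
in \cite{LMMS2}. Our first application answers \cite[Question~2]{LMMS2}.

\begin{cor}\label{cor:Lp}
Let $(p_k)$ be any sequence in $[1,\infty)$. Let $T$ be an operator on
$Z=\ell^\infty(L^{p_k}:k\in\N)$ with $\delta=\inf_{k,j}|e_{k,j}^*(Te_{k,j})|>0$. Then $I_Z=BTA$
with
\[
  \|A\|\|B\|\le\frac c\delta\Big(1+\frac{\|T\|}\delta\Big)^2,
\]
where $c$ is an absolute constant. If $\liminf_kp_k>1$, and in particular if $p_k\to\infty$, then
$I_Z$ almost $\frac1\delta$-factors through $T$. The constant $\frac1\delta$ is optimal.
\end{cor}

\begin{proof}
Hypothesis (H) holds with $\lambda=C=1$ and $K(\delta)=1/\delta$; see \cite[Remark~6.6]{LMMS1} and
\cite[Example~7.1]{LMMS2}. Every $L^p$ with $1\le p<\infty$ is $1$-complemented in its bidual. The
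spaces $L^s$, $1\le s\le\infty$, have the $(2,r)$-uniform approximation property for a function $r$
independent of $s$ \cite{PR}. So Theorem~\ref{thm:uap} gives the first assertion.

Let $J_i$ be the isometric embedding of $L^p$ obtained by rescaling $[0,1)$ affinely to
$[2^{-i},2^{-i+1})$. It has a contractive left inverse, and
$\|\sum_iJ_if_i\|^p=\sum_i\|f_i\|^p$. Hence $\{k:p_k\ge p_*\}$ is $1$-stable for each $p_*>1$. If
$\liminf_kp_k>1$, then $\N$ is $1$-negligible and Theorem~\ref{thm:main}(b) applies. The operator
$T=\delta I_Z$ shows optimality.
\end{proof}

Now fix $1<p_0<p_1<\infty$ and consider the class
\[
  \mathcal W=\{L^p,\,H^p,\,H^p(H^q),\,\vmo,\,\vmo(H^r),\,L^r(L^s):
  1\le p,q<\infty,\ p_0\le r,s\le p_1\}
\]
from \cite[Section~6]{LMMS2}. For sequences in $\mathcal W$, \cite[Corollary~6.1]{LMMS2} factors
the identity of a sub-sum. The identity of the whole sum is factored in
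\cite[Corollary~6.3]{LMMS2}, provided that all exponents stay away from $1$ and the Lebesgue
exponents stay bounded. We remove these restrictions on $p$ and $q$, except for one biparameter
configuration.

\begin{cor}\label{cor:W}
Let $(X_k)$ be a sequence in $\mathcal W$. Suppose that it has no subsequence
$(H^{p_n}(H^{q_n}))_n$ with $p_n\to1$ and $(q_n)$ strictly increasing. Then
$\ell^\infty(X_k:k\in\N)$ has the factorization property.
\end{cor}

\begin{proof}
Hypothesis (H) is verified in the proof of \cite[Corollary~6.1]{LMMS2}. By
\cite[Lemma~6.2]{LMMS2}, the indices of the summands $\vmo$, $\vmo(H^r)$ and $L^r(L^s)$ form a
curved set $N$. For $k\notin N$ the space $X_k$ is $L^{p(k)}$, $H^{p(k)}$ or
$H^{p(k)}(H^{q(k)})$, and $k$ is $1$-regular. Rescaling the outer variable as in the previous proof
shows that $\{k\notin N:p(k)\ge p_*\}$ is $1$-stable for each $p_*>1$.

There is $\bar q\ge2$ such that $\limsup q(k)<\bar q$ along every subsequence of biparameter Hardy
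spaces with $p(k)\to1$. Indeed, otherwise a diagonal choice would give a subsequence with
$p(k)\to1$ and $q(k)\to\infty$, contrary to the hypothesis. Let
$\Lambda=\max(4\lambda,\Lambda(\bar q))$, with $\Lambda(\bar q)$ from
Proposition~\ref{prop:density}.

Suppose that some $L_d(\Lambda)$ is not $\Lambda$-negligible. Then it contains indices
$k_1<k_2<\cdots$ outside $N$ with $p(k_n)\to1$, none of which is $(\Lambda,d)$-recurrent. We may
assume that the spaces $X_{k_n}$ are all of one of the three types. By Lemma~\ref{lem:uap} they are
not Lebesgue spaces. After passing to a subsequence, $p(k_n)$ is nonincreasing. In the biparameter
case the hypothesis allows us to make $q(k_n)$ nonincreasing too, and hence convergent to a limit
below $\bar q$. For large $n$, Proposition~\ref{prop:density} then applies to $X=X_{k_n}$ and
$\widetilde X=X_{k_l}$ for every $l>n$. So $k_n$ is $(\Lambda,d)$-recurrent, a contradiction. The
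result now follows from Theorem~\ref{thm:main}(a).
\end{proof}

In particular, the corollary covers every sequence drawn from the spaces $L^p$, $H^p$, $H^p(H^p)$,
$H^p(H^1)$ with $1\le p<\infty$, and $\vmo$.

\section{Final remarks and open questions}

In \cite[Theorem~3.9]{LMMS2}, and in Theorem~\ref{thm:main}(b), the operator $A$ is coordinatewise.
The operator $A$ in Theorem~\ref{thm:main}(a) moves vectors between summands. The next result shows
that this cannot be avoided, even in Corollary~\ref{cor:Lp}.

\begin{prop}\label{prop:no}
Let $1\le p_k<2$ with $p_k\to1$, and let $Z=\ell^\infty(L^{p_k}:k\in\N)$. There is an operator $T$
on $Z$ with $\|T\|\le2$ and $T|_Y=I_Y$ such that no factorization $BTA=I_Z$ has $A$ coordinatewise.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the ultraproduct of the spaces $L^{p_k}$ along a free ultrafilter, and let
$\pi\colon Z\to\mathcal E$ be the quotient map. The norm of the Banach lattice $\mathcal E$ is
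additive on disjoint vectors, so $\mathcal E=L^1(\mu)$ for some measure $\mu$
\cite[Theorem~1.b.2]{LT}. There are $\mathfrak c$ coordinatewise operators that are bounded below.
List them as $A_\xi$, $\xi<\mathfrak c$. We choose recursively unit vectors $y_\xi\in A_\xi Z$
whose images $\pi y_\xi$ are pairwise disjoint unit vectors.

At stage $\xi$, the subspace $A_\xi L^{p_k}$ of $L^{p_k}$ contains a copy of $\ell^{p_k}$. Since
$p_k<2$, Rosenthal's theorem \cite{Ro} shows that norm convergence and convergence in measure
differ on this subspace. By the Kadec--Pe{\l}czy\'nski argument \cite{KP}, it contains unit vectors
$(y_{k,i})_i$ that lie within $1/k$ of the terms of a disjointly supported sequence. For $t>0$ the
vector $y^t=(y_{k,\lceil tk\rceil})_k$ belongs to $A_\xi Z$, and the vectors $\pi y^t$ are pairwise
disjoint and of norm one. Each element of $L^1(\mu)$ is disjoint from all but countably many of
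them. Fewer than $\mathfrak c$ vectors have been chosen so far, so some $y^t$ can serve as $y_\xi$.

Put $\psi_\xi(f)=\int f\operatorname{sign}(\pi y_\xi)\,d\mu$. Then
$\sum_\xi|\psi_\xi(f)|\le\|f\|$, so
\[
  Sz=\sum_{\xi<\mathfrak c}\psi_\xi(\pi z)\,y_\xi
\]
defines a singular contraction with $Sy_\xi=y_\xi$ for all $\xi$. For $T=I_Z-S$, none of the
operators $TA_\xi$ is injective. But $BTA=I_Z$ forces $A$ to be bounded below and $TA$ to be
injective.
\end{proof}

Question~1 of \cite{LMMS2} remains open in full generality. By Theorem~\ref{thm:uap}, in a
counterexample with reflexive summands, or with uniformly unconditional bases, the duals cannot
have the uniform approximation property uniformly in $k$. The case left out of
Corollary~\ref{cor:W} is a concrete test.

\begin{question}
Let $p_k\to1$ and let $(q_k)$ be strictly increasing. Does
$\ell^\infty(H^{p_k}(H^{q_k}):k\in\N)$ have the factorization property?
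\end{question}

We also do not know whether the norm of $T$ has to appear in Theorem~\ref{thm:main}(a).

\begin{question}
Let $(p_k)$ decrease strictly to $1$. Can $\|A\|\|B\|$ in Corollary~\ref{cor:Lp} be bounded in
terms of $\delta$ alone?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ac} A.~Acuaviva, \emph{Preservation of primariness under $\ell_1$-, $c_0$-, and
$\ell_\infty$-sums of Banach spaces}, arXiv:2606.26417.

\bibitem{Ba} R.~J. Bagby, \emph{An extended inequality for the maximal function}, Proc. Amer. Math.
Soc. \textbf{48} (1975), 419--422.

\bibitem{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math.
\textbf{93} (1971), 107--115.

\bibitem{Jo} W.~B. Johnson, \emph{A complementary universal conjugate Banach space and its relation
to the approximation problem}, Israel J. Math. \textbf{13} (1972), 301--310.

\bibitem{KP} M.~I. Kadec and A.~Pe{\l}czy\'nski, \emph{Bases, lacunary sequences and complemented
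subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962), 161--176.

\bibitem{LMMS1} R.~Lechner, P.~Motakis, P.~F.~X. M\"uller and Th.~Schlumprecht, \emph{Strategically
reproducible bases and the factorization property}, Israel J. Math. \textbf{238} (2020), 13--60;
arXiv:1809.09423.

\bibitem{LMMS2} R.~Lechner, P.~Motakis, P.~F.~X. M\"uller and Th.~Schlumprecht, \emph{The
factorisation property of $\ell^\infty(X_k)$}, Math. Proc. Cambridge Philos. Soc. \textbf{171}
(2021), 421--448. Statement numbers refer to arXiv:1910.11188.

\bibitem{LS} R.~Lechner and T.~Speckhofer, \emph{Factorization in Haar system Hardy spaces},
arXiv:2310.10572.

\bibitem{Li} J.~Lindenstrauss, \emph{On complemented subspaces of $m$}, Israel J. Math. \textbf{5}
(1967), 153--156.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Mas} V.~Mascioni, \emph{On the duality of the uniform approximation property in Banach
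spaces}, Illinois J. Math. \textbf{35} (1991), 191--197.

\bibitem{Mau} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a
valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

\bibitem{Mu} P.~F.~X. M\"uller, \emph{Two remarks on primary spaces}, Math. Proc. Cambridge Philos.
Soc. \textbf{153} (2012), 505--523.

\bibitem{PR} A.~Pe{\l}czy\'nski and H.~P. Rosenthal, \emph{Localization techniques in $L^p$
spaces}, Studia Math. \textbf{52} (1975), 263--289.

\bibitem{Ro} H.~P. Rosenthal, \emph{On subspaces of $L^p$}, Ann. of Math. (2) \textbf{97} (1973),
344--373.

\bibitem{Wa} H.~M. Wark, \emph{The $l^\infty$ direct sum of $L^p$ $(1<p<\infty)$ is primary},
J. London Math. Soc. (2) \textbf{75} (2007), 176--186.

\bibitem{Wh} R.~Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966),
285--286.

\end{thebibliography}

\end{document}
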